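\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\on{div}}
\newcommand{\hG}{\hat\Gamma_X}

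\title{Toric degenerations, arcs and the Gamma conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano manifold with a $\mathbb Q$-Gorenstein degeneration to a toric Fano variety. We attach to the degeneration a Laurent polynomial with positive coefficients, and prove that it satisfies the mirror symmetric Gamma conjecture for $\cO_{\on{pt}}$ and $\cO_X$. The identities hold between convergent integrals, for all real K\"ahler parameters, with no mirror map. We need no snc anticanonical divisor, no condition on the singularities of the toric variety, and no group action on $X$ or on the degeneration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a Fano manifold of dimension $n$, with Chern roots $\delta_i$ and first Chern class $c_1$. Its Gamma class and small $J$-function are
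\[
\hG=\prod_i\Gamma(1+\delta_i),\qquad J_X(\tau,z)=e^{\tau/z}\sum_\beta e^{\tau\cdot\beta}J_\beta(z),
\]
where $J_0=1$ and $J_\beta=\on{ev}_*\big([\overline M_{0,1}(X,\beta)]^{\on{vir}}/z(z-\psi)\big)$. The mirror symmetric Gamma conjecture \cite{Iri09,GI} asks that a mirror Laurent polynomial $W_\tau$ satisfy
\begin{equation}\label{conj}
\int_{(\R_{>0})^n}e^{-W_\tau/z}\frac{dx}{x}=\int_X\big(z^{c_1}z^{\deg/2}J_X(\tau,-z)\big)\cup\hG .
\end{equation}

Such identities are known for toric varieties and suitable complete intersections in them \cite{Iri09,Iri11,GI}, for del Pezzo surfaces \cite{FWZ}, and for flag varieties \cite{Chow}. A tropical approach is developed in \cite{AGIS}. The closest general statement is that of You \cite{You}. It concerns a pair $(X,D)$, where $D$ is an snc anticanonical divisor with zero-dimensional strata, or the pair has a maximally unipotent degeneration. The potential there is a sum of orbifold theta functions, the integral is computed term by term, and the identity holds up to mirror maps.

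\subsection{Mirror symmetric Gamma conjecture}
A \emph{toric degeneration} of $X$ is a flat projective family $\cX$ over a smooth curve such that:
\begin{itemize}
\item the relative anticanonical divisor is $\mathbb Q$-Cartier and relatively ample;
\item the general fiber is smooth and deformation equivalent to $X$;
\item one fiber $X_0$ is a normal toric variety.
\end{itemize}
Let $P$ be the convex hull of the primitive ray generators of the fan of $X_0$. In Section \ref{sec:mirror} we define
\[
W_\tau=\sum_v n_v\,e^{\tau\cdot\beta_v}x^{\bar v},\qquad \tau\in H^2(X,\R),
\]
a Laurent polynomial with Newton polytope $P$. The $n_v$ are positive integers, defined as multiplicities in a space of arcs.

\begin{theorem}\label{thm-pt}
For every toric degeneration of a Fano manifold $X$,
\[
\int_{(S^1)^n}e^{-W_\tau/z}\frac{dx}{x}=\int_X\big(z^{c_1}z^{\deg/2}J_X(\tau,-z)\big)\cup\hG\on{Ch}(\cO_{\on{pt}}),
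\]
where $\on{Ch}(\cO_{\on{pt}})=(2\pi\sqrt{-1})^n[\on{pt}]$.
\end{theorem}

This is an algebraic counterpart of results on disc potentials \cite{NNU,Ton}. For intrinsic mirrors, see \cite{Joh}. Our main result is the identity for the structure sheaf.

\begin{theorem}\label{thm-main}
For every toric degeneration of a Fano manifold $X$, Identity \eqref{conj} holds for all $\tau\in H^2(X,\R)$ and all $z>0$.
\end{theorem}

One does not need to know the $n_v$ to apply it.

\begin{corollary}\label{cor}
Suppose that $X$ has a toric degeneration, and fix $\tau\in H^2(X,\R)$. Let $f$ be a Laurent polynomial in $n$ variables with positive coefficients, with $0$ in the interior of its Newton polytope. Suppose that $f$ satisfies the identity of Theorem \ref{thm-pt}, and that its polar polytope has volume $c_1^n/n!$. Then $f$ satisfies \eqref{conj}.
\end{corollary}

\begin{remark}
A Fano manifold of Picard rank one and index less than $n$ has no snc anticanonical divisor with a zero-dimensional stratum. Many such manifolds have toric degenerations. Examples occur among Grassmannians, complete intersections, and moduli spaces of rank two bundles with fixed odd determinant on a curve (see \cite{BGM} for the last). Corollary \ref{cor} also applies to a sum of Gross--Siebert theta functions when it restricts to such a Laurent polynomial on a torus chart; compare \cite{Joh}.
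\end{remark}

\begin{remark}
We do not know whether every pair considered in \cite{You} has a toric degeneration, and we prove nothing for a pair that has none. Differentiating \eqref{conj} in $\tau$ gives the version with an insertion from the submodule of the quantum $D$-module generated by $1$. We do not treat other insertions. No result of \cite{You} is used.
\end{remark}

\subsection{Key ingredients}
\begin{itemize}
\item \emph{Cycles of arcs.} Both sides of \eqref{conj} extend to functionals on cycles of finite codimension in an arc space, and the two functionals satisfy the same differential equations. It therefore suffices to compare leading terms as $z\to\infty$. The local models that we use go back to Drinfeld \cite{Dri}.
\item \emph{An upper bound.} The character of the space of functions on a cycle tends, as $q\to1$, to a Gamma class integral at leading order. Degenerating to $X_0$ bounds this character by the mirror integral.
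\item \emph{Sharpness.} Functions on the arcs through a point form a polynomial ring, whose character is known exactly. This forces equality in the upper bound, and rational connectedness carries the equality to all of $X$.
\end{itemize}
The picture behind this argument is Givental's loop space heuristic \cite{Giv}. Its relation to the Gamma class is explained in \cite{GGI}. The limit $q\to1$ appears for Whittaker functions in \cite{GLO}, and Lemma \ref{classical} is in the spirit of Demailly's estimates for jet differentials \cite{Dem}.

\section{Cycles of arcs}\label{sec:arcs}

\subsection{The cone}
We base change to $R=\C[[s]]$, with fraction field $K$, so that all line bundles on the geometric generic fiber are defined over $K$. By deformation invariance we may replace $X$ by the generic fiber. Let $H_2$ be the lattice dual to $\on{Pic}X$, of rank $\rho$. Put $S=H_2\otimes\Gm$ and $r=n+\rho$.

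Extend a basis of $\on{Pic}X$ to the smooth locus $\cX^\circ$ of $\cX/R$. This gives an $S$-torsor $\cC^\circ\to\cX^\circ$, whose functions of weight $L$ are the sections of $L$. It has a nowhere vanishing relative volume form $\omega$ of weight $c_1$. Over the torus $T\subset X_0$ the torsor is $\tilde T=T\times S$. Write $M,\tilde M$ for the character lattices of $T,\tilde T$, and $N,\tilde N=N\oplus H_2$ for their duals.

Sections of $-aK_{X_0}$, $a\ge0$, lift to $\cX$. Indeed, $\cX$ is klt, $\cO(-aK_{\cX})$ is Cohen--Macaulay \cite[5.25, 5.50]{KM}, and Kawamata--Viehweg vanishing applies. Let $\kappa$ lift the $T$-invariant anticanonical section. On $\tilde T$ it is a character, and $\omega$ is $\kappa$ times an invariant form. The \emph{index} of $\lambda\in\tilde N$ is $\mu(\lambda)=\langle\kappa,\lambda\rangle$. For $\gamma\in H_2$ we have $\mu(\gamma)=c_1\cdot\gamma$.

Fix a rational polyhedral cone $\mathsf A$ spanned by ample classes, with $c_1$ in its interior. Let $\cC$ be the spectrum of a finitely generated graded $R$-subalgebra of $\bigoplus_{L\in\mathsf A}H^0(\cX^\circ,L)$. We choose the subalgebra large enough that:
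\begin{itemize}
\item it contains the anticanonical ring, and is the whole algebra over $K$;
\item $\cC^\circ$ is open in $\cC$ and contains $\{\kappa\ne0\}$.
\end{itemize}

An arc in $\cC_K$ which is generically in $\cC^\circ$ has the form $t^\gamma g^\circ$, with $\gamma\in\mathsf A^\vee$ and $g^\circ$ an arc in $\cC^\circ_K$. An arc in the special fiber which is generically in $\tilde T$ has the form $t^\lambda g^\circ$, with $g^\circ$ an arc in $\tilde T$. We call $\gamma$ or $\lambda$ the \emph{type}. A nonzero type has positive index. There are finitely many types of each index, because every character of $\tilde T$ extends to $\cC$ after multiplication by a power of $\kappa$.

The group $\mathbb T=S\times\Gm$ acts on arcs. For a function $h$ of weight $L$, the coefficient of $t^d$ in $h(g)$ has weight $(L,d)$.

\subsection{Local models}
A \emph{chart} consists of homogeneous functions $\pi=(\pi_1,\dots,\pi_r)$ and $\phi$, such that $\{\phi\ne0\}\subset\cC^\circ$ and $\pi$ is \'etale there. Put $\on{Jac}=d\pi_1\cdots d\pi_r/\omega$. Except in Section \ref{sec:J}, we use a chart in which the $\pi_i$ lift a basis $m_1,\dots,m_r$ of $\tilde M$, and $\phi=\kappa^k\on{Jac}$ with $k\gg0$.

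Let $\cM_e$ be the affine scheme whose $A$-points are the pairs $(w,g)$ such that:
\begin{itemize}
\item $w\in A[t]$ is monic of degree $e$;
\item $g$ is a point of $\cC$ over the $p$-adic completion of $A[t]$, where $p=tw$;
\item $\phi(g)$ is $w$ times a unit.
\end{itemize}
Define $\cM'_e$ in the same way with $p=w$.

\begin{lemma}\label{models}
\begin{enumerate}
\item For $l\gg0$, the subscheme $\cM_{e,l}$ where the $\pi_i(g)$ are polynomials of degree $<l\deg p$ is of finite type, and $\cM_e\cong\cM_{e,l}\times\mathbb A^\infty$ equivariantly. The same holds for $\cM'_e$.
\item The maps $\cM_e\times\cM'_{e'}\to\cM_{e+e'}$ and $\cM'_e\times\cM'_{e'}\to\cM'_{e+e'}$, defined where the two polynomials $p$ are coprime, are \'etale.
\item At a point with $w=t^e$, the formal completion of $\cM_e$ is that of the arc scheme of $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Newton's lemma \cite[Lemme 1]{Elk}, which gives $k$ with the following property. Let $l>2k$, let $g$ be a point of $\cC$ modulo $p^l$ with $p\in(\phi(g))$, and let $x$ lift $\pi(g)$. Then there is a $p$-adic point $g'\equiv g\bmod p^{l-k}$ with $\pi(g')=x$. It is unique, because a power of $\phi$ kills $\Omega_\pi$.

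Writing $\pi(g)=\bar x+p^lx'$, with $\deg\bar x<l\deg p$, now gives the product decomposition. Newton's lemma also exhibits $\cM_{e,l}$ as a retract of a scheme of finite type, namely that of triples consisting of $w$, a point $g$ modulo $p^l$, and a unit $u$ modulo $p^l$ with $\phi(g)=wu$. This proves (1). Part (2) is the Chinese remainder theorem, and (3) is Weierstrass preparation.
\end{proof}

All subschemes below are pulled back from some level $l$, where we measure dimensions and multiplicities. The total order of $\on{Jac}(g)$ at the roots of $p$ is locally constant, since $\on{Jac}$ is invertible on $\{\phi\neq0\}$. Put
\[
\Delta=rl\deg p-\on{ord}\on{Jac}(g).
\]

\begin{lemma}\label{dim}
In either fiber, the locus where $g$ has given types $\lambda_a$ at given distinct points $t_a$, and type $0$ elsewhere, has dimension at most $\Delta-\sum\mu(\lambda_a)$. In the generic fiber it is smooth of this dimension. In the special fiber, equality holds only if it contains the generic loop with these types.
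\end{lemma}

\begin{proof}
In the generic fiber, write $g=\prod(t-t_a)^{\lambda_a}g^\circ$. Deformations of $g^\circ$ are unobstructed. The differential of $g^\circ\mapsto\pi(g)$ is injective, with cokernel of length $\on{ord}\on{Jac}(g)+\sum\mu(\lambda_a)$. In the special fiber, $g$ is determined by the polynomials $\pi_i(g)$. They vanish to order $\langle m_i,\lambda_a\rangle$ at $t_a$, and $\on{Jac}$ is a constant times $\prod\pi_i/\kappa$.
\end{proof}

Let $\cG_e\subset\cM'_e$ be the closure of the smooth locus in the generic fiber where $g$ lands in $\cC^\circ$. These schemes are flat over $R$ and compatible with Lemma \ref{models}(2). The components of their special fibers have dimension $\Delta$. Each position $t_a$ contributes one parameter. So Lemma \ref{dim} shows that the generic point of a component is the generic loop with given types of index one.

\begin{definition}
A \emph{color} is a type $v=(\bar v,\beta_v)$ of index one whose generic loop lies in some $\cG_e$. Let $n_v$ be the multiplicity of the special fiber of $\cG_e$ at that point, and let $\cV$ be the set of colors.
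\end{definition}

The components of the special fibers of the $\cG_e$ are thus indexed by $c\in\mathbb N^{\cV}$, and have multiplicities $n^c=\prod n_v^{c_v}$. Monomials of the anticanonical ring of $X_0$ have nonnegative order on arcs, so $\bar v\in P$. Every vertex of $P$ occurs: take an arc in $\cC^\circ$ transverse to the corresponding toric divisor.

\subsection{Cycles, divisors and limits}
A \emph{cycle} is a $\mathbb T$-invariant family of arcs $Y=t^\lambda Y^\circ$, where $Y^\circ$ is the preimage of an irreducible closed subvariety of a jet scheme of $X$ or of $T$. We call it \emph{generic} or \emph{special} accordingly, and identify it with its generic point. Put
\[
\on{cd}(Y)=\mu(\lambda)+\on{codim}Y^\circ .
\]
The cycle of all arcs in $\cC_K^\circ$ is denoted by $\mathbf 1$. A generic cycle has a \emph{center}, the image of $Y^\circ$ in $X$. It also has a class $[Y^\circ]\in A^*(X)_{\mathbb Q}$, the rotation-equivariant class with the equivariant parameter set to $1$. This class is a positive multiple of the center, plus classes of smaller dimension.

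Let $e_0$ be the order of $\phi$ along $Y$. The \emph{spread} $Y^{[e]}\subset\cM_e$ is the scheme-theoretic closure of the image of $Y\times_R\cG_{e-e_0}$. It may be nonreduced when $Y$ is special. Consider a point of $Y^{[e]}$ whose arc at $t=0$ is $Y'$, with $\phi$ of order $e'$. By Lemma \ref{models}(2), \'etale locally at this point,
\begin{equation}\label{local}
Y^{[e]}\cong Y^{[e']}\times_R\cG_{e-e'}.
\end{equation}

Let $A_{Y'}$ be the local ring of $Y^{[e']}$ at $(t^{e'},Y')$. We call the point $Y'$ \emph{adjacent} to $Y$ if $A_{Y'}$ has dimension one. By Lemma \ref{dim}, either $Y'$ lies in the same fiber and $\on{cd}(Y')=\on{cd}(Y)+1$, or $Y$ is generic, $Y'$ is special and $\on{cd}(Y')=\on{cd}(Y)$. This bounds both the type of $Y'$ and $e'$.

Let $F$ be a nonzero rational function on $Y$ of weight $(L,d)$, invariant under the arcs in $S$ starting at $1$. We define finite sums of cycles
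\[
\dv F=\sum\on{ord}_{A_{Y'}}(F)\,Y',\qquad \on{sp}Y=\sum\on{ord}_{A_{Y'}}(s)\,Y'.
\]
The first runs over adjacent points in the same fiber. The second, for generic $Y$, runs over special adjacent points. By \eqref{local}, their spreads are respectively the divisor of $F$ on the relevant fiber of $Y^{[e]}$, and the special fiber of $Y^{[e]}$. Both operations commute with multiplication by $t^\gamma$ for $\gamma\in\mathsf A^\vee$, which is a closed embedding of models.

On the generic fiber, $\dv F$ does not depend on the chart, even when the chart varies in a smooth family. Indeed, under Lemma \ref{models}(3), the completed spread consists of the formal branches of $Y$ whose generic disc stays in $\cC^\circ$ away from $t=0$. This description does not involve the chart.

\begin{lemma}\label{tame}
If $Y$ is generic and $\on{sp}Y=\sum k_iY_i$, then $\on{sp}\dv F=\sum\dv F_i$, where $F_i$ is a function on $Y_i$ of weight $k_i(L,d)$.
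\end{lemma}

\begin{proof}
Take for $F_i$ the tame symbol of $F$ and $s$ in $A_{Y_i}$, with the sign convention that gives $F^{k_i}$ when $F$ is a unit. Tame symbols are compatible with the flat extensions \eqref{local}. Now use that the divisors of all tame symbols of two functions sum to zero \cite[Chow Homology, ``A key lemma'']{Stacks}.
\end{proof}

Fix a section $o\in\cX(R)$ whose special point lies in $T$.

\begin{lemma}\label{curves}
Let $Y$ be a generic cycle of type $0$.
\begin{enumerate}
\item Suppose that a rational curve of class $\beta$ has at $0$ a general jet of $Y$, and passes at $\infty$ through the image of $x\in\cC^\circ$, with $\phi(x)\ne0$. Then $t^\beta x$ lies in a spread of $Y$.
\item The sum $\on{sp}Y$ is nonzero, and the types in it are sums of colors.
\item The colors span $\tilde N_{\mathbb Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift the curve to a polynomial map $g$, let $w$ record all zeros of $\phi(g)$, and let $\zeta\to0$ in $\zeta^\beta g(t/\zeta)$.

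Since $X$ is Fano, there are rational curves with any given jet at $0$ that pass through $o$ at $\infty$, and the classes of rational curves through $o$ span $H_2\otimes\mathbb Q$ \cite[IV.3, V.2]{Kol}. Taking $x$ over $o$ in (1), we see that a spread of $Y$ meets the special fiber. The spreads of $Y$ lie in those of $\mathbf 1$, where every special type is a sum of colors. This proves (2). It also shows that these classes $\beta$ are sums of colors. Since the $\bar v$ span $N_{\mathbb Q}$, we get (3).
\end{proof}

A \emph{cut} of a generic cycle $Y$ of type $\gamma$ is the leading coefficient of $h(g)$, where $h\in H^0(X,-aK_X)$, $a>0$, does not vanish identically on the center. We denote it again by $h$. It has weight $(ac_1,a\mu(\gamma))$ and is regular on the generic fibers of the spreads. Its divisor is nonzero by Lemma \ref{curves}(1). Each component has either type $\gamma$ and a smaller center, or a type of larger index.

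\section{The $J$-function and cycles}\label{sec:J}

\begin{proposition}\label{Jcycles}
There are classes $\cJ_\beta(Y)\in H^*(X)$, for generic cycles $Y$ and $\beta\in\mathsf A^\vee$, such that:
\begin{enumerate}
\item $\cJ_\beta(\dv F)=(L-L\cdot\beta+d)\,\cJ_\beta(Y)$ for $F$ of weight $(L,d)$;
\item if $Y$ has type $\gamma$, then $\cJ_\gamma(Y)=[Y^\circ]$, and $\cJ_\beta(Y)=0$ unless $\beta-\gamma\in\mathsf A^\vee$;
\item $\cJ_\beta(\mathbf 1)=J_\beta(-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose independent, sufficiently ample classes $L_1,\dots,L_\rho$ in the interior of $\mathsf A$. Let
\[
G=\on{Gr}(n+1,H^0(L_1))\times\prod_{i\ge2}\mathbb PH^0(L_i).
\]
The tautological sections $\pi$, together with $\phi=\on{Jac}$, form a family of charts over $G$. Form $\cM_{e,l}$ over $G$, where $e$ is the degree of $\phi$ on $\beta$.

The one-parameter subgroup of $\mathbb T$ that fixes $t^\beta$ has fixed locus $Z=\{(t^e,t^\beta x):\phi(x)\ne0\}$. The quotient $Z/S$ is an affine bundle over $X$. Hence $A_{\mathbb T}^*(Z)=A^*(X)[\hbar]$, and the character $(L,d)$ restricts to $L+(d-L\cdot\beta)\hbar$.

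Let $H\to G$ be the bundle of \emph{high coefficients}: those coefficients of $\pi_i(g)$ whose degree exceeds the degree of $\pi_i$ on $\beta$. Define $\cJ_\beta(Y)$ to be the Euler class of $H$ times the localization of $[Y^{[e]}]$ to $Z$, evaluated at $\hbar=1$. By Lemma \ref{models}(1) it is independent of $l\gg0$.

Part (1) is immediate. For (2), the spread consists of arcs divisible by $t^\gamma$, which gives the vanishing. When $\beta=\gamma$, the locus of such arcs is smooth along $Z$, with normal bundle $H$.

For (3), let $\widetilde\cM$ parametrize points of $\cM_{e,l}$ with a stable resolution. By this we mean a genus zero nodal curve $C\to\mathbb P^1$ of degree one, which is an isomorphism away from $\{w=0\}$, and a map to $X$ from the completion $\hat C$ along $\{p=0\}$. The map is required to be stable on the contracted trees, and to give $g$ when each tree of class $\gamma$ is replaced by a point of type $\gamma$.

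The morphism $\widetilde\cM\to\cM_{e,l}$ is proper. Indeed, the base ideals of $g$ contain a power of $w$. So, in the embedding by the $L_i$, $g$ differs from a high polynomial truncation by invertible matrices over the completion of $A[t]$. Locally on $\cM_{e,l}$, this identifies $\widetilde\cM$ with a closed substack of a pullback of Givental's contraction \cite{Giv}, from the graph space of a product of projective spaces to its space of quasimaps.

Fix the chart, the curve $C$ with the classes of its trees, and the high coefficients. The curve carries an $S$-torsor of total degree $\beta$. What remains to be chosen is a section of the associated $\cC^\circ$-bundle on $\hat C$, and a section $\pi(g)$ of the associated rank $r$ vector bundle elsewhere, with prescribed polar part at $\infty$. The two targets are smooth, and they are glued by $\pi$, which is \'etale on the overlap. Thus the usual obstruction theory for sections applies. It is $R\Gamma(C,\mathcal T)$, where the vector bundle $\mathcal T$ is glued from the two tangent bundles. We obtain a virtual class of dimension $\Delta$ relative to $G$.

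The locus in $\widetilde\cM$ with a nonempty tree has image of smaller dimension. By Lemma \ref{dim}, trees of classes $\gamma_a$ cost at least $\sum(c_1\cdot\gamma_a-1)$ dimensions. A tree with $c_1\cdot\gamma_a=1$ costs at least one dimension as well, because such rational curves do not cover $X$. The virtual class therefore pushes forward to $[\mathbf 1^{[e]}]$.

Finally, let $g$ be a deformation of $t^\beta x$ over an Artin ring $A$, with vanishing high coefficients. Then $t^{-\beta}g$ is the unique lift, under the \'etale map $\pi$, of a point defined over $A[t^{-1}]$. So it is defined over $A[t^{-1}]$ itself, and $g$ is a quasimap of degree $\beta$. Near the preimage of $Z$, the zero locus of the high coefficients in $\widetilde\cM/S$ is thus the product of $G$ and the graph space of $X$, with its usual obstruction theory. Virtual classes commute with this base change. The localized contribution of the maps with all their degree over $0$ is $J_\beta(-\hbar)$ \cite{Giv}, which proves (3).
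\end{proof}

\section{The mirror construction}\label{sec:mirror}

For $x\in(\R_{>0})^n$ and $\lambda=(\bar\lambda,\beta)\in\tilde N$, write $\xi^\lambda=e^{\tau\cdot\beta}x^{\bar\lambda}$. The potential is
\[
W_\tau=\sum_{v\in\cV}n_v\xi^v.
\]
Replacing $\tau$ by $\tau-c_1\log z$ multiplies $\xi^\lambda$ by $z^{-\mu(\lambda)}$, after a translation of $x$. For $u\in(\R_{>0})^{\cV}$, put
\[
\Phi_\lambda(u,\tau)=\int_{(\R_{>0})^n}\xi^\lambda\exp\Big(-\sum_vu_v\xi^v\Big)\frac{dx}{x},\qquad D_v=-u_v\frac{\partial}{\partial u_v}.
\]

Let $Y=t^\lambda Y^\circ$ be special. Let $E$ be the space of tuples $((P_v)_{v\in\cV},g)$, where $P_v\in\C[[t]]$ and $g$ is an arc in $\tilde T$. Define $\hat Y\subset E$ as the closure of the locus where the $P_v$ are units and $t^\lambda g\prod P_v^v\in Y$.

The group $\Gm^{\cV}$ scales the $P_v$ while preserving $g\prod P_v^v$. So $\hat Y$ has a $\Gm^{\cV}\times\mathbb T$-equivariant class. We let the coordinate characters of $\Gm^{\cV}$ act on $\Phi_\lambda$ by $D_v$, and we let $(L,d)$ act by $-\partial_L+d$, where $\partial_L$ differentiates in $\tau$. The relations in the equivariant Chow ring of $E$ then act by
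\[
-\partial_{m|_S}+\langle m,\lambda\rangle-\sum_v\langle m,v\rangle D_v,\qquad m\in\tilde M.
\]
These operators kill $\Phi_\lambda$, by integration by parts. Hence
\[
B(Y;u,\tau)=[\hat Y]\,\Phi_\lambda
\]
is well defined. It is obtained from $\Phi_\lambda$ by a polynomial in the $D_v$.

The components of the divisor of $F$, or of $P_v(0)$, on $\hat Y$ have the form $t^c\hat Y'$. Here $c\in\mathbb N^{\cV}$ records the orders of the $P_v$, and $Y'$ is a cycle of type $\lambda+\sum c_vv$. Since
\[
\prod_v\prod_{0\le j<c_v}(D_v+j)\,\Phi_\lambda=u^c\,\Phi_{\lambda+\sum c_vv},
\]
such a component contributes $u^cB(Y')$. Therefore
\begin{align}
(-\partial_L+d)B(Y)&=\sum\on{ord}_{t^c\hat Y'}(F)\,u^cB(Y'),\label{BF}\\
D_vB(Y)&=\sum\on{ord}_{t^c\hat Y'}(P_v(0))\,u^cB(Y').\label{BP}
\end{align}
There is a relation $\sum k_v\bar v=0$ with all $k_v>0$. It shows that $B(Y)$ decays rapidly as any $u_v\to\infty$. The associated one-parameter subgroup shows that $\hat Y$ meets each $\{P_v(0)=0\}$.

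\begin{lemma}\label{terminate}
Repeated use of \eqref{BP}, with suitable choices of $v$, ends after finitely many steps at cycles for which $Y^\circ$ consists of all arcs in $\tilde T$. In particular, $B(Y)$ is positive and decreasing in each $u_v$.
\end{lemma}

\begin{proof}
The equations of $\hat Y$ involve only the first $k_v$ coefficients of $P_v$, for some $k\in\mathbb N^{\cV}$. If $k_v>0$, apply \eqref{BP}. This replaces $k$ by $k-c$, with $c_v\ge1$. If $k=0$, then $Y^\circ$ is invariant under all $\prod P_v^v$, so it is everything by Lemma \ref{curves}(3). For the last claim, integrate \eqref{BP} from $u_v=\infty$.
\end{proof}

We next compare these multiplicities with those on spreads. The component of $Y^{[e]}$ with colors $c$ has multiplicity $n^c$. Its reduction is the image of the analogue of $\hat Y$ in which $P_v$ is monic of degree $c_v$. This map is birational. It is also finite, since the $P_v$ divide $w$ and $g$ is then recovered by division. By Weierstrass preparation, this analogue and $\hat Y$ differ at $P_v=t^{c_v}$ only by a formally smooth factor. Thus:
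\begin{equation}\label{mult}
\begin{gathered}
\text{orders at $Y'$ on the component with colors $c$}\\
\text{are $n^c$ times the orders along $t^c\hat Y'$.}
\end{gathered}
\end{equation}

For a generic cycle $Y$, define $\cB(Y)=B(\on{sp}Y;(n_v),\tau)$. Combining \eqref{BF}, \eqref{mult} and Lemma \ref{tame} gives
\begin{equation}\label{ode}
\cB(\dv F)=(-\partial_L+d)\cB(Y),\qquad \cB(t^\gamma Y)=e^{\tau\cdot\gamma}\cB(Y).
\end{equation}
Moreover, $\cB(\mathbf 1)=\int e^{-W_\tau}dx/x$. Replacing the integral in $\Phi_\lambda$ by the constant term in $x$ gives a second functional $\cB_c$, which also satisfies \eqref{ode}.

\section{Differential equations and the conjecture for $\cO_{\on{pt}}$}

Define formal series
\[
\cA(Y)=\sum_\beta e^{\tau\cdot\beta}\int_X\cJ_\beta(Y)e^{-\tau}\hG,\qquad
\cA_c(Y)=\sum_\beta e^{\tau\cdot\beta}\int_X\cJ_\beta(Y)[\on{pt}].
\]
By Proposition \ref{Jcycles}, they satisfy the first equation in \eqref{ode}. From now on, fix $\tau_0$ and put $\tau=\tau_0-c_1\log z$. The two sides of \eqref{conj} at $\tau_0$ are $\cB(\mathbf 1)$ and $\cA(\mathbf 1)$.

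\begin{lemma}\label{unique}
For $Y$ of type $0$, $\cB(Y)$ is a polynomial in $\log z$, up to $o(1)$ as $z\to\infty$. This polynomial depends linearly on $[Y]\in A^*(X)_{\mathbb Q}$, and multiplication by $c_1$ corresponds to $z\partial_z$. If it equals the $\beta=0$ term of $\cA(Y)$ for all such $Y$, then $\cB(\mathbf 1)=\cA(\mathbf 1)$. The same holds for $\cB_c$ and $\cA_c$.
\end{lemma}

\begin{proof}
By Lemma \ref{curves}(2), $\cB(Y)=O(z^{-\mu(\gamma)}\log^nz)$ for $Y$ of type $\gamma$. For a cut $h$, Equation \eqref{ode} reads
\begin{equation}\label{cut}
a\big(z\partial_z+\mu(\gamma)\big)\cB(Y)=\cB(\dv h).
\end{equation}
Induction on the dimension of the center gives the polynomial.

Modulo cycles of nonzero type, $\dv F$ is the ordinary divisor of $F$ on $Y$. The relations $\dv F=d\hbar Y$, for $F$ of weight $(0,d)$, present the equivariant Chow groups of the jet schemes of $X$ \cite[Theorem 2.1]{Bri}. This proves the second claim.

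Now suppose that the leading terms agree. We claim that $\cB(Y)-\cA(Y)=o(z^{-\mu(\gamma)-k})$ for all $k\geq 0$, in the sense of asymptotic series. The case $k=0$ is the hypothesis. The general case follows by integrating \eqref{cut}, using induction on $k$ and then on the dimension of the center.

Thus $\cA(\mathbf 1)$ is the asymptotic expansion of $\cB(\mathbf 1)$. The latter is the Laplace transform of a period of $W_{\tau_0}$. By regularity of the Gauss--Manin connection, it satisfies a differential equation with a regular singularity at $z=\infty$. So it equals its expansion. The same argument applies to $\cB_c(\mathbf 1)$, which is entire in $1/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pt}]
By Lemma \ref{unique}, it suffices to compare leading terms on the cycle of arcs starting in a subvariety $Z\subset X$. Components of its limit with nonzero type contribute $O(1/z)$ to $\cB_c$. Components of type $0$ are defined by conditions on $g(0)$, so their classes are homogeneous of degree $\on{codim}Z$ in the $D_v$. The leading term of $\cB_c$ is therefore $1$ if $Z=X$, and $0$ otherwise. The same is true of $\cA_c$.
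\end{proof}

\section{Counting functions on cycles}

\subsection{Bounded spaces}
Let $Y$ be generic. A $\mathbb T$-graded $K$-subspace $V$ of its function field is \emph{bounded} if, for each $e$, its elements have a common denominator on the generic fiber of $Y^{[e]}$.

Let $Y$ be special. At the generic points of $Y^{[e]}$, let $P_v$ be the monic factor of $\kappa(g)$ whose roots are the points of color $v$. Its coefficients are integral over $\cO(Y^{[e]})$. Put $P^a=\prod P_v(0)^{a_v}$ for $a\in\Z^{\cV}$. A family $V=(V_a)$ of graded subspaces of the function field of $Y$ is \emph{bounded} if, for each $e$, the elements of all the $P^aV_a$ have a common denominator on $Y^{[e]}$. The nonreduced structure of the spread is essential here.

Write $\chi_L(V)=\sum_d\dim V_{(L,d)}\,q^d$, where $0<q<1$. We allow gradings to be shifted by a fixed character, which does not affect the limits below.

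\begin{lemma}\label{cutting}
Let $V$ be bounded on $Y$. In each case below there are bounded $V^j$, one for each component counted with multiplicity, satisfying the stated inequality.
\begin{enumerate}
\item For generic $Y$ and the divisor of a cut of weight $(L_0,d)$,
\[
\chi_L(V)\le\sum_{i\ge0}\sum_jq^{id}\chi_{L-iL_0}(V^j).
\]
\item For generic $Y$ and $\on{sp}Y$, we have $\chi_L(V)\le\sum_j\chi_L(V^j_0)$.
\item For special $Y$ and the divisor of $P_v(0)$ on the spreads, let $c^j$ be the colors that collide at $0$ on the $j$-th component. Then
\[
\chi_L(V_a)\le\sum_{i\ge0}\sum_jq^{\langle c^j,a-ie_v\rangle}\chi_L(V^j_{a-ie_v}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (3). For each adjacent $Y'$, and each choice of colors, let $Q$ be the $A_{Y'}[P_v(0):v\in\cV]$-module generated by $1$ and all the $P^aV_a$ on the corresponding component. It is finitely generated, and equals $A_{Y'}$ for almost all $Y'$.

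Enlarge $V_a$ to the span of all homogeneous $f$ such that $P^af$ lies in every $Q$. The enlarged family is still bounded. Indeed, \eqref{local} bounds its poles in codimension one on every spread. Moreover, the elements that are regular in codimension one form a finite module, because spreads are locally equidimensional without embedded points.

Choose a graded composition series of each $Q/P_v(0)Q$. Its length is the order of $P_v(0)$, and its factors are copies of the function field of $Y'$. Taking the successive residues of $P^af$, each on the kernel of the previous ones, defines the spaces $V^j_a$. The common kernel is $V_{a-e_v}$, and $\bigcap_iV_{a-ie_v}=0$ by Krull's theorem. Since $P^a$ has rotation weight $-\langle c^j,a\rangle$, the inequality follows.

It remains to see that $V^j$ is bounded. Fix $e$ and a finitely generated $\cO(Y^{[e]})$-module containing all the $P^aV_a$. By \eqref{local} and flatness of the $\cG_e$, the composition series induces a filtration at the generic points of $Y'^{[e]}$. The $j$-th residue extends to a linear map from the corresponding submodule to the total ring of fractions of $Y'^{[e]}$. This submodule is defined at a finite level, so it is finitely generated. Its image contains all the $P^aV^j_a$, as required.

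For (1), use the cut in place of $P_v(0)$. For (2), use $s$, and take $Q=A_{Y'}$ at the special adjacent points. This defines a separated $R$-submodule of $V$. Since $R$ is complete, it meets each finite-dimensional subspace in a lattice.
\end{proof}

Put $\eps=1-q$ and $(q)_\infty=\prod_{j\ge1}(1-q^j)$. We use the normalization and parameters
\[
\cN_q=\eps^{\,n-\on{cd}(Y)}(q)_\infty^r\,\chi_L,\qquad \tau_q=L\log q-c_1\log\eps,\qquad u_{q,v}=n_vq^{a_v}.
\]
Let $\cN(V)$ be the upper limit of $\cN_q$ as $q\to1$ and $(u_q,\tau_q)\to(u,\tau)$, omitting $u$ for generic cycles. It is upper semicontinuous.

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $V$ be bounded on a special cycle $Y$. Then $\cN(V)\le B(Y)$. Moreover, there is a constant $C$ such that $\cN_q\le C\,B(Y;u_q/C,\tau_q)$ for all $a$, $L$ and all $q$ near $1$. Consequently, $\cN(V)\le\cB(Y)$ for a bounded space on a generic cycle.
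\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{cutting}(2). By \eqref{mult}, the normalized inequality of Lemma \ref{cutting}(3) is a Riemann sum for the integral of \eqref{BP} from $u_v=\infty$. Monotonicity of $B$ and the reverse Fatou lemma pass both bounds through it. By Lemma \ref{terminate}, we may therefore assume that $Y^\circ$ consists of all arcs $g_0\exp(\sum_{j\ge1}y_jt^j)$ in $\tilde T$. After multiplication by a homogeneous common denominator, $V_a\subset\C[\tilde M][y]$.

\smallskip
\emph{Step 1: the conditions imposed by a color.}
Let $A_v$ be the Artinian local ring, of length $n_v$, that defines the color $v$. Let $t_v\in A_v$ be the root of $\kappa(g)$. Over $A_v$ we can write
\[
g=(t-t_v)^v\,g'\exp\eta .
\]
Here $g'$ is an arc in $\tilde T$ at $t_v$, and $\eta$ is a polynomial in $t_v/(t-t_v)$, without constant term and with nilpotent coefficients. By the choice of $t_v$, we have $\langle\kappa,\eta\rangle=0$.

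The element $t_v$ and the jets of $g'$ generate a coefficient field of $A_v$. Over this field, $A_v$ is generated by the coefficients of $\eta$. Its dual is thus an $n_v$-dimensional space $\mathcal E_v$ of distributions supported at $\eta=0$, stable under multiplication by polynomials.

Now take the spread of $Y$ with one point of color $v$. Let $\hat A$ be its completed local ring at the generic point of $\{t_v=0\}$. Weierstrass division gives $g=t^\lambda(t-t_v)^vg''\exp\eta$, with $g''\in\tilde T(\hat A[[t]])$ and $g'=t^\lambda g''$. The jets $(g_0,y)$ of $g''$ at $0$ generate a coefficient field $\Bbbk$ of $\hat A$. Comparing lengths, $\hat A[1/t_v]$ is the base change of $A_v$ to $\Bbbk((t_v))$. In this ring, an element $f\in V_a$ becomes
\begin{equation}\label{subst}
f\big(g_0(-t_v)^ve^{\eta|_{t=0}},\ y_j+t_v^{-j}\theta(j)\big).
\end{equation}
Here $\theta(j)+v/j$ is a polynomial in $j$, whose coefficients are related to those of $\eta$ by an invertible linear map. Also $\langle\kappa,\theta(j)\rangle=-1/j$.

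Take an element of $\mathcal E_v$ whose coefficients are polynomial in $t_v$ and in the jets $(\hat g_0,\hat y)$ of $g''$ at $t_v$. By boundedness, its value on \eqref{subst} has a pole of order at most $a_v+C$.

\smallskip
\emph{Step 2: constant coefficients.}
Choose $k$ so that every $\mathcal E_v$ is defined over $\C(t_v,\hat g_0,\hat y_1,\dots,\hat y_k)$. Order monomials in $(g_0,y_{\le k})$ first by a group order on $\tilde M$, then by degree, and then lexicographically. Replace $V_a$ by its space of initial forms, which has the same character. This is a sum of spaces $g_0^m\,y_{\le k}^\alpha\,U$, with $U\subset\C[y_{>k}]$.

We take initial forms of the conditions too. The function $\hat g_0^m$ is $g_0^m$ times a unit power series in $t_v$, which may be dropped. In top degree in $y_{\le k}$, the function $\hat y_i$ is replaced by $\sum_{j\le k}\binom jiy_jt_v^{j-i}$. This is an invertible linear substitution. Finally, different powers of $t_v$ in a coefficient give separate conditions, because $f$ is homogeneous.

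Row reduction gives a basis of $\mathcal E_v$ with independent initial coefficient vectors. These span an $n_v$-dimensional space $\bar{\mathcal E}_v$ of distributions with complex coefficients. It is still stable under multiplication, so the factor $e^{\langle m,\eta|_{t=0}\rangle}$ may be dropped. Therefore $U$ is killed by the operators
\[
R_{\nu,J}=[\zeta^J]\ \nu\Big(\exp\sum_{j>k}\zeta^j\langle\theta(j),\partial_{y_j}\rangle\Big),\qquad \nu\in\bar{\mathcal E}_v,\quad J>b_v,
\]
where $b_v=a_v+\langle m,v\rangle+C$.

\smallskip
\emph{Step 3: the conditions are asymptotically independent.}
View the $\bar{\mathcal E}_v$ as spaces of distributions in $\theta$. They are supported at the distinct points $-v/j$, so their sum is direct. The part of $R_{\nu,J}$ of order $i$ has symbol $\nu(\theta(j_1)\otimes\dots\otimes\theta(j_i))$, restricted to $\sum j_a=J$.

For $\nu\ne0$, the unrestricted symbol is nonzero for some $i<i_0$, with $i_0$ independent of $\nu$. The restricted symbol of order $i+1$ is then nonzero. To see this, contract its last factor with $\kappa$: the result is the unrestricted symbol times $-1/j_{i+1}$.

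Order monomials in the $\partial_{y_j}$ first by fewest factors, and then by smallest $\sum j_a^2$, breaking ties multiplicatively. The symbols are rational functions of bounded degree. A nonzero one cannot vanish on a sufficiently large box of fixed size. So, for large $J$, the leading monomial of $R_{\nu,J}$ has some number $i\le i_0$ of factors, with all indices equal to $J/i+O(1)$. For each large $J$ we obtain $\sum_{v:\,b_v<J}n_v$ distinct leading monomials of this form.

Give a monomial of weight $d$ probability proportional to $q^d$. The ratio of the characters of $U$ and $\C[y_{>k}]$ is at most the probability of being divisible by none of these leading monomials. Each exponent is the length of an initial run of successes in independent coin tosses. So Janson's inequality \cite[Theorem 2.18]{JLR} bounds this probability by $e^{-\Lambda+\Lambda'}$, where
\[
\Lambda=\sum_vn_vq^{b_v+1}/\eps ,
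\]
and $\Lambda'$ is the sum of the probabilities of the least common multiples of pairs that share a variable.

Each leading monomial shares a variable with boundedly many others. The least common multiple of two distinct ones, of weights $J\le J'$, has weight at least $(1+1/i_0)J-C$. Hence $\Lambda'=O(\eps^{1/i_0})$ when $\Lambda$ is bounded. With $\xi^{\lambda'}=q^{\langle m,\lambda'\rangle}\eps^{-\mu(\lambda')}$, the upper limit of the ratio is thus at most $\exp(-\sum u_v\xi^v)$.

For a uniform bound, use only evaluation at $\eta=0$, which belongs to $\bar{\mathcal E}_v$. If some $b_v<0$, then $U=0$. Otherwise the leading monomials are linear for $J>k$, and the ratio is at most
\[
\min_v\prod_{J>\max(b_v,k)}(1-q^J)\le\exp\Big(-\sum_v u_{q,v}\xi^v/C\Big).
\]
Finally, $g_0^m$ contributes $q^{\langle m,\lambda\rangle}=\eps^{\on{cd}(Y)}\xi^\lambda$. The sum over $m$ of weight $L$ is therefore a Riemann sum for $\Phi_\lambda=B(Y)$. Both bounds follow.
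\end{proof}

\subsection{The Gamma class}

\begin{lemma}\label{classical}
Let $V$ be bounded on a generic cycle $Y$ of type $0$. Then, as $z\to\infty$,
\[
\cN(V)\le\int_X[Y]e^{-\tau}\hG+o(1).
\]
For $Y=\mathbf 1$ there is a bounded space for which equality holds.
\end{lemma}

\begin{proof}
A bounded space lies in $H^0(Y,\mathcal F)$, for a graded fractional ideal $\mathcal F$ defined on $k$-jets for some $k$.

For $Y=\mathbf 1$, the whole space $H^0(Y,\cO)$ is bounded. To see this, take a discrete valuation ring $O$ in the normalization of an adjacent local ring. The corresponding arc maps the complement of the closed point of $\on{Spec}O[[t]]$ to $\cC^\circ$. A function of its jets at $t$ therefore extends over the closed point, and its value at $t=0$ lies in $O$.

It remains to compute $\cN$ for $H^0(Y,\mathcal F)$. The functions of weight $L$ on arcs in $\cC^\circ$ form a sheaf on $X$ with associated graded $L\otimes\on{Sym}\bigoplus_{j\ge1}q^j(\Omega_X\oplus\cO^\rho)$. We have
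\[
\prod_{j\ge1}\frac{1-q^j}{1-q^{j+\delta}}=\eps^\delta\,\Gamma_q(1+\delta),\qquad \Gamma_q\to\Gamma\quad(q\to1).
\]
So Riemann--Roch shows that the normalized Euler characteristic of $\mathcal F$ tends to $\int_X[Y]e^{-\tau}\hG$.

To bound the higher cohomology, let $\mathcal F_d$ be the graded pieces of $\mathcal F$ on $k$-jets, viewed as sheaves on $X$. By the Cauchy formula, the sheaves to consider are $L\otimes\mathcal F_d\otimes S^\alpha\Omega_X$. They occur with weight
\[
q^d\,s_\alpha(q^{k+1},q^{k+2},\dots)\prod_{j>k}(1-q^j)^{-\rho}.
\]
Put $X_i=q^{\alpha_i+n-i}/\eps$. The hook formula gives
\[
(q)_\infty^n\,s_\alpha(q^{k+1},\dots)\le C\eps^{(k+1)n+\binom n2}\prod_{i<j}|X_i-X_j|\prod_iX_i^{k+1}e^{-X_i/2}.
\]

Compute the cohomology on the fiber product of the flag bundle of $\Omega_X$ with the relative $\on{Proj}$ of the support of $\mathcal F$, treating residue classes of $d$ separately. This scheme has dimension at most $n+rk-\on{cd}(Y)-1+\binom n2$. Each $h^i$ is at most a constant times the norm of the twisting class raised to this power.

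Since $S^\alpha\Omega_X$ contains the factor $K_X^{\alpha_n}$, that norm is $O\big((\log z+\eps |d|+\sum|\log X_i|)/\eps\big)$. By Fujita vanishing, the higher cohomology is zero unless
\[
\eps |d|+\sum|\log X_i|\ge C^{-1}\log z.
\]
After normalization, the powers of $\eps$ combine to $\eps^{n+1}$. We get a Riemann sum, in the variables $\eps d$ and $\log X_i$, over the tail of an exponentially decreasing function. It is $o(1)$ as $z\to\infty$. The finitely many small $d$ not computed by $\on{Proj}$ are treated in the same way on the flag bundle itself.
\end{proof}

\section{Mirror symmetric Gamma conjecture for $\cO_X$}

Call a generic cycle $Y$ \emph{sharp} if some bounded $V$ satisfies $\cN(V)=\cB(Y)$ on the whole line $\tau_0+\R c_1$. Let $Y_o$ be the cycle of arcs starting at $o$.

\begin{lemma}\label{point}
We have $\limsup_{z\to\infty}\cB(Y_o)\le1$.
\end{lemma}

\begin{proof}
The limit $\on{sp}Y_o$ has one component $Y_0$ of type $0$, with multiplicity one. Along $o$, every section of $-aK_{\cX}$ is an $R$-multiple of $\kappa^a$. So, on any other component, all these sections vanish at $g(0)$. Its type $\lambda$ then has $\bar\lambda$ in the interior of $\mu(\lambda)P$. The inequality of arithmetic and geometric means shows that its contribution is $O(z^{-\delta})$ for some $\delta>0$.

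The variety $\hat Y_0$ is pulled back from the closure of one $\Gm^{\cV}$-orbit in $\C^{\cV}\times T$. The Hilbert function of this closure takes only the values $0$ and $1$. The Hilbert function of $\C^{\cV}\times T$ at $b\in\Z^{\cV}$ counts the lattice points of
\[
\Pi_b=\{m\in M_\R:\langle m,\bar v\rangle+b_v\ge0\text{ for all }v\}.
\]
Take a finite graded free resolution and rescale $b$. This gives $0\le[\hat Y_0](\partial_b)\on{vol}\Pi_b\le1$, as distributions.

On the other hand, $\Phi_0$ is the expected volume of $\Pi_b$ for $b_v=\log(E_v/u_v)-\tau\cdot\beta_v$, where the $E_v$ are independent standard exponential variables. Under this description, $D_v$ acts as $\partial_{b_v}$. Hence $B(Y_0)\le1$.
\end{proof}

\begin{lemma}\label{sharp}
Suppose that $Y=Y_o$, or that $Y$ is sharp. Then every component of the divisor of a cut of $Y$ is sharp.
\end{lemma}

\begin{proof}
Let the cut $h$ have weight $(L_0,d)$. Suppose first that $Y$ is sharp. Lemma \ref{cutting}(1), Proposition \ref{upper} and Equation \eqref{cut} give
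\begin{align*}
\cB(Y)=\cN(V)&\le\int_0^\infty e^{-d\sigma}\sum_j\cN(V^j)(\tau+\sigma L_0)\,d\sigma\\
&\le\int_0^\infty e^{-d\sigma}\,\cB(\dv h)(\tau+\sigma L_0)\,d\sigma=\cB(Y).
\end{align*}
So each $\cN(V^j)$ attains its upper bound almost everywhere. By upper semicontinuity, it does so everywhere.

Now let $Y=Y_o$, and let $V$ be the image of the coordinate ring of the arc scheme of $\cC$. This space is bounded, and $V[1/h]$ is the whole coordinate ring of $Y_o$. Hence $(q)_\infty^r\chi_{L+iL_0}(V)\to1$ as $i\to\infty$, for each $q$. The same argument, together with Lemma \ref{point}, gives
\[
1\le\int_{-\infty}^\infty\sum_j\cN(V^j)(\tau+\sigma L_0)\,d\sigma\le\int_{-\infty}^\infty\cB(\dv h)(\tau+\sigma L_0)\,d\sigma\le1 .
\]
The reverse Fatou lemma applies at $-\infty$ because every component of $\dv h$ has nonzero type, so that the uniform bound of Proposition \ref{upper} decays exponentially. We conclude as before.
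\end{proof}

\begin{lemma}\label{centers}
Every subvariety $Z\subset X$ is the center of a sharp cycle.
\end{lemma}

\begin{proof}
Join $o$ to the generic point of $X$ by a rational curve, of class $\beta$. By Lemma \ref{curves}(1), $t^\beta x$ lies in a spread of $Y_o$, where $x$ lies over the generic point. As long as the type of our cycle differs from $\beta$, any cut vanishes at $t^\beta x$. We may then pass to a component whose spread contains this point. Each step raises the index or shrinks the center, so we reach a sharp cycle of type $\beta$. Its center is $X$.

Now cut repeatedly by sections that vanish on $Z$. A cycle $Y^\circ$ contains the constant arcs over its center, by rotation invariance. So at each step there is a component of type $\beta$ whose center contains $Z$. We end with center $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{unique}, there is a linear form $\ell$ on $A^*(X)_\R$ such that, for $Y$ of type $0$,
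\[
\cB(Y)-\int_X[Y]e^{-\tau}\hG=\ell\big(z^{c_1}[Y]\big)+o(1).
\]
We must show that $\ell=0$. Suppose not, and let $j$ be the smallest dimension in which $\ell$ is nonzero.

Let $Z$ be a subvariety of dimension $j$. By Lemma \ref{centers}, it is the center of a sharp cycle $t^\beta Y$. Dividing by $t^\beta$ multiplies both $\cN$ and $\cB$ by $e^{-\tau\cdot\beta}$, so $Y$ is sharp too. Lemma \ref{classical} gives $\ell(z^{c_1}[Y])\le o(1)$. By the choice of $j$, this means that $\ell(Z)\le0$.

For $Y=\mathbf 1$, Proposition \ref{upper} and Lemma \ref{classical} give $\ell(z^{c_1})\ge-o(1)$. The coefficient of $\log^{n-j}z$ is the top one, so $\ell(c_1^{n-j})\ge0$. Every $Z$ of dimension $j$ is a component of an effective cycle whose class is a positive multiple of $c_1^{n-j}$. Hence $\ell(Z)=0$ for all such $Z$, which is a contradiction.
\end{proof}

\section{More general potentials}

\begin{proof}[Proof of Corollary \ref{cor}]
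The function $f$ is proper and strictly convex in $\log x$. Let $u_0$ be its minimum. As $z\to0$, Laplace's method gives an expansion
\[
\int_{(\R_{>0})^n}e^{-f/z}\frac{dx}x\sim e^{-u_0/z}z^{n/2}\sum a_kz^k.
\]
On the compact torus through the minimum, $\on{Re}f$ is maximal at finitely many points, and $f$ has the same local expansion at each of them. So the constant term of $e^{f/z}$ is asymptotic to a positive multiple of $e^{u_0/z}z^{n/2}\sum a_k(-z)^k$. By Theorem \ref{thm-pt}, $f$ and $W_\tau$ therefore have the same $u_0$ and proportional sequences $(a_k)$.

The $a_k$ determine the convergent expansion of $\on{vol}\{f\le u\}$ at $u_0$. This volume is real analytic for $u>u_0$, since there are no other critical points. Hence the integrals of $e^{-f/z}$ and $e^{-W_\tau/z}$ are proportional. As $z\to\infty$, each is asymptotic to $(c_1^n/n!)\log^nz$. They are therefore equal, and Theorem \ref{thm-main} completes the proof.
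\end{proof}

\end{document}
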